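\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tw}{tw}
\newcommand{\D}{\mathcal{D}}
\newcounter{claim}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claim}\noindent
  (\theclaim)\ \emph{#1}\par\medskip}

\title[Three-path-configurations and treewidth]{A short proof of logarithmic
treewidth for graphs with no three-path-configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrishami, Chudnovsky, Hajebi and Spirkl proved that an $n$-vertex graph with
no induced theta, pyramid or generalized prism, and no clique of size $t$, has
treewidth at most $c_t\log n$. We give a short proof that assumes only Ramsey's
theorem. The forbidden subgraphs are used once, to show that two anticomplete
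``balls'' have boundedly many common neighbors. The new point is that this
fact, applied along a breadth-first search, already gives a balanced separator
dominated by boundedly many vertices. The proof does not need pinched prisms to
be excluded, and gives $c_t$ polynomial in $t$. A small change in it gives a
logarithmic bound on the tree independence number.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite, with no loops or parallel edges, and logarithms are to
base~$2$. We identify a set of vertices with the subgraph it induces. Connected
sets are non-empty, paths are induced, and $P^*$ is the interior of a path $P$.
For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all vertices with a
neighbor in $X$, and $N(X)=N[X]\setminus X$. We say that $X$ \emph{dominates}
$Y$ if $Y\subseteq N[X]$. Two sets are \emph{anticomplete} if they are disjoint
and no edge joins them. A set $X$ \emph{separates} $A$ from $B$ if it is
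disjoint from $A\cup B$ and no component of $G\setminus X$ meets both $A$ and
$B$. The Ramsey number $R(t,s)$ is the least number of vertices that forces a
clique of size $t$ or a stable set of size $s$; recall that
$R(t,s)\le\binom{t+s-2}{s-1}$.

A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node
of a tree, so that each edge of $G$ lies in a bag and the bags containing any
given vertex form a non-empty subtree. Its \emph{width} is the largest size of a
bag minus one, and the \emph{treewidth} $\tw(G)$ is the least possible width.

We are concerned with the following graphs, the \emph{three-path-configurations}.
\begin{itemize}
\item A \emph{theta} is formed by three paths between two non-adjacent vertices,
with pairwise anticomplete interiors.
\item A \emph{pyramid} is formed by three paths from a vertex $a$ to the three
vertices of a triangle not containing $a$, at most one of them of length one.
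Apart from $a$ the paths are disjoint, and joined only by the edges of the
triangle.
\item A \emph{prism} is formed by three disjoint paths linking two disjoint
triangles, and joined only by the edges of the triangles.
\item A \emph{pinched prism} is formed by an induced cycle of length at least
six and a vertex whose neighbors on the cycle induce a matching with two edges.
\end{itemize}
Prisms and pinched prisms are called \emph{generalized prisms}. A graph is
\emph{$\mathcal H$-free} if it has no induced subgraph isomorphic to a member
of $\mathcal H$.

Sintiari and Trotignon \cite{ST} constructed (theta, triangle)-free graphs whose
treewidth is logarithmic in their number of vertices, and conjectured that no
faster growth is possible. This was confirmed in a stronger form.

\begin{theorem}[Abrishami, Chudnovsky, Hajebi and Spirkl \cite{ACHS}]
\label{thm:ACHS}
For each $t\ge1$ there is $c_t$ such that $\tw(G)\le c_t\log|V(G)|$ whenever $G$
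is (theta, pyramid, generalized prism, $K_t$)-free.
\end{theorem}

The proof in \cite{ACHS} rests on a star cutset theorem for wheels, an analysis
of graphs containing a cube, the theory of potential maximal cliques, and the
degeneracy theorem of K\"uhn and Osthus. Two other proofs have appeared since.
Chudnovsky and Codsi \cite{CC} treat a larger class, using extended strip
decompositions and matroid intersection. Chudnovsky, Codsi, E~S, Lokshtanov and
Maier \cite{CCELM} prove a logarithmic bound on the tree independence number,
which implies Theorem~\ref{thm:ACHS}. Their deduction is brief, but it imports
two lemmas of Hajebi and Spirkl and two theorems of Chudnovsky, Hajebi,
Lokshtanov and Spirkl \cite{CHLS}. One of these theorems, on dominated balanced
separators, depends in turn on a cutset theorem for wheels and on two theorems
from \cite{CGHLS}.

Here we prove Theorem~\ref{thm:ACHS} from scratch. The case $t=1$ is vacuous, so
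we fix $t\ge2$ throughout and put
\[
r=R(t,17).
\]
Let $\D_t$ be the class of (theta, pyramid, prism, $K_t$)-free graphs. The
following implies Theorem~\ref{thm:ACHS}.

\begin{theorem}\label{thm:main}
Every $n$-vertex graph in $\D_t$ has treewidth at most $42r^2\log n$.
\end{theorem}

That pinched prisms may be allowed, and that $c_t$ may be taken polynomial in
$t$, also follows from \cite{CC}. Our contribution is the proof.

\subsection{Proof outline and organization}

Call a set of vertices a \emph{ball} if it is a single vertex or has the form
$N[K]$ with $K$ connected. In Section~\ref{sec:balls} we show that two
anticomplete balls have fewer than $r$ common neighbors. This is all that we use
about $\D_t$, besides its being closed under induced subgraphs and $K_t$-free.
We apply it twice.

In Section~\ref{sec:pairs} it gives, by repeated halving, a set of $O(\log n)$
vertices separating any two non-adjacent vertices. Sections~\ref{sec:balls}
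and~\ref{sec:pairs} follow \cite[Section~4]{CHLS}, and we claim no novelty for
their ideas. Balls play the role of the ``cooperative subgraphs'' of that paper.

In Section~\ref{sec:bfs} the same fact gives a balanced separator dominated by
$2r+1$ vertices. Dominated balanced separators are known to exist in this class
and in related ones; see \cite{CHLS}, \cite{CC} and
\cite[Corollary~7.6]{CMPRR}. As in the Gy\'arf\'as path argument \cite{Gy}, we
grow a connected set and stop just before its neighborhood becomes a balanced
separator. The difference is that we grow it by breadth-first search. The
vertices needed to dominate the boundary of the heavy component then lie between
two balls, so there are few of them. As far as we know this argument is new, and
it is the main simplification.

Section~\ref{sec:together} combines the two applications. The vertices that
cannot be cheaply cut off from most of the weight form a clique, and we delete
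it. Every other vertex has a neighborhood that can be traded for $O(\log n)$
vertices. This idea is from \cite[Theorem~9.2]{CGHLS}; see also \cite{DGM},
where it is carried out with lean tree decompositions, and the use of loose
separability in \cite{CCELM}. We give a direct version.
Section~\ref{sec:alpha}, which is not needed for Theorem~\ref{thm:main}, deals
with the tree independence number.

\section{Common neighbors of two balls}\label{sec:balls}

A \emph{tripod} with \emph{feet} $x_1,x_2,x_3$ is a graph formed by three paths
$P_1,P_2,P_3$ of length at least one, with $P_i$ from $c_i$ to $x_i$, such that
either
\begin{itemize}
\item $c_1=c_2=c_3$, and the sets $P_i\setminus\{c_i\}$ are pairwise
anticomplete; or
\item the paths are disjoint, and the edges between them are exactly those of a
triangle $c_1c_2c_3$.
\end{itemize}
We call $\{c_1,c_2,c_3\}$ its \emph{center}. The next lemma is an easy case of a
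lemma of \cite{ACDV}.

\begin{lemma}\label{lem:tripod}
Let $A$ be a connected set in a graph, and let $x,y,z\notin A$ be distinct and
pairwise non-adjacent, each with exactly one neighbor in $A$. Then
$A\cup\{x,y,z\}$ contains an induced tripod with feet $x,y,z$.
\end{lemma}

\begin{proof}
Let $P$ be a path from $x$ to $y$ with $P^*\subseteq A$. Let $Q$ be a shortest
path in $A\cup\{z\}$ from $z$ to a vertex $q$ with a neighbor in $P^*$. Then $Q$
is disjoint from $P$, and $q$ is its only vertex with a neighbor in $P^*$.
Neither $x$ nor $y$ has a neighbor in $Q$, since their unique neighbors in $A$
lie in $P^*$.

Let $p,p'\in P^*$ be the first and last neighbors of $q$ along $P$. If $p=p'$,
then $P\cup Q$ is a tripod with center $\{p\}$. Otherwise $q\ne z$, as $z$ has
only one neighbor in $A$. Delete from $P\cup Q$ the vertices of $P$ strictly
between $p$ and $p'$. The result is a tripod, with center $\{p,p',q\}$ if $p$
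and $p'$ are adjacent, and with center $\{q\}$ if they are not.
\end{proof}

\begin{theorem}\label{thm:common}
Let $H_1,H_2$ be anticomplete balls in a (theta, pyramid, prism)-free graph $G$.
Then $N(H_1)\cap N(H_2)$ contains no stable set of size $17$. In particular, if
$G\in\D_t$, then $|N(H_1)\cap N(H_2)|<r$.
\end{theorem}

\begin{proof}
We first prove a statement about a single ball.

\sta{\label{cl:unique}Let $H$ be a ball, let $s\ge2$, and let $S\subseteq N(H)$
with $|S|>(s-1)^2$. Then there is a connected set $A\subseteq H$ such that at
least $s$ vertices of $S$ have exactly one neighbor in $A$.}

Let $Y$ be a minimal subset of $H$ that dominates $S$. If $|Y|\le s-1$, then
some $y\in Y$ has at least $s$ neighbors in $S$, and we take $A=\{y\}$.
Otherwise $H$ is not a single vertex, so $H=N[K]$ with $K$ connected, and $K$ is
anticomplete to $S$. By minimality, each vertex of $Y$ has a neighbor in $S$
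with no other neighbor in $Y$. So $A=K\cup Y$ is as required. This proves
\eqref{cl:unique}.
\medskip

Suppose that $S\subseteq N(H_1)\cap N(H_2)$ is stable and $|S|=17$. Apply
\eqref{cl:unique} to $H_1$ and $S$ with $s=5$, and then to $H_2$ and five of the
resulting vertices with $s=3$. We obtain connected sets $A_1\subseteq H_1$ and
$A_2\subseteq H_2$, and three vertices $x,y,z\in S$, each with exactly one
neighbor in $A_1$ and exactly one in $A_2$. For $i=1,2$,
Lemma~\ref{lem:tripod} gives an induced tripod in $A_i\cup\{x,y,z\}$ with feet
$x,y,z$. Since $A_1$ is anticomplete to $A_2$, the union of the two tripods is
induced, and it joins their centers by three paths of length at least two. It is
a theta, a pyramid or a prism, according as none, one or both of the centers are
triangles. This is a contradiction.
\end{proof}

\section{Separating two balls}\label{sec:pairs}

Note that balls are connected, and that a ball remains a ball when vertices
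outside it are deleted.

\begin{theorem}\label{thm:pairs}
Let $G\in\D_t$, let $k\ge0$ be an integer, and let $H_1,H_2$ be anticomplete
balls with $|G\setminus(H_1\cup H_2)|<2^k$. Then some set of at most $3rk$
vertices separates $H_1$ from $H_2$.
\end{theorem}

\begin{proof}
We use induction on $k$. If $k=0$, then $V(G)=H_1\cup H_2$ and the empty set
works. Let $k\ge1$.

\sta{\label{cl:far}There is a set $X\subseteq G\setminus(H_1\cup H_2)$ with
$|X|\le3r$ such that $H_1$ and $H_2$ are at distance at least five in
$G\setminus X$.}

Suppose that $H_1$ and $H_2$ are at distance at least $\ell\ge2$. The vertices
at distance at most $\ell-2$ from $H_1$ form a ball $B$ anticomplete to $H_2$.
Every path of length $\ell$ from $H_1$ to $H_2$ meets $N(B)\cap N(H_2)$, and
this set has fewer than $r$ vertices by Theorem~\ref{thm:common}. Deleting it
makes the distance at least $\ell+1$. Doing so for $\ell=2,3,4$ in turn proves
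\eqref{cl:far}.
\medskip

We may assume that $H_1$ and $H_2$ lie in the same component $G'$ of
$G\setminus X$, for otherwise $X$ separates them. From now on we work in $G'$.
Let $U_1$ be the set of vertices that are at least as close to $H_1$ as to
$H_2$, and let $U_2=G'\setminus U_1$. For $i=1,2$, the set $U_i$ contains $H_i$
and every shortest path from one of its vertices to $H_i$, so it is connected.
By \eqref{cl:far}, the distance from $U_i$ to $H_{3-i}$ is at least three. Hence
$N[U_i]$ is a ball anticomplete to $H_{3-i}$.

The sets $U_1\setminus H_1$ and $U_2\setminus H_2$ are disjoint, so one of them,
say the second, has fewer than $2^{k-1}$ vertices. It contains every vertex of
$G'$ outside $N[U_1]\cup H_2$. By induction, a set $X'$ of at most $3r(k-1)$
vertices separates $N[U_1]$ from $H_2$ in $G'$. Then $X\cup X'$ separates $H_1$
from $H_2$ in $G$.
\end{proof}

\section{Breadth-first search and balanced separators}\label{sec:bfs}

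A \emph{weight function} on $G$ assigns non-negative weights to the vertices,
with sum at most $1$. It restricts to a weight function on every induced
subgraph. A set is \emph{heavy} if its weight exceeds $1/2$, so any two heavy
sets intersect. A set $X$ is a \emph{balanced separator} if $G\setminus X$ has
no heavy component.

\begin{theorem}\label{thm:dominated}
For every $G\in\D_t$ and every weight function on $G$, there is a set $Z$ of at
most $2r+1$ vertices such that $N[Z]$ is a balanced separator.
\end{theorem}

\begin{proof}
If no component of $G$ is heavy, take $Z=\emptyset$. Otherwise we pass to the
heavy component, and so assume that $G$ is connected and heavy. List its
vertices as $v_1,\dots,v_n$ in order of non-decreasing distance from $v_1$, and
let $L_h$ be the set of vertices at distance $h$ from $v_1$ (so
$L_{-1}=\emptyset$).

Let $i\ge0$ be least such that $N[\{v_1,\dots,v_{i+1}\}]$ is a balanced
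separator. If $i=0$, take $Z=\{v_1\}$. Otherwise put $F=\{v_1,\dots,v_i\}$, and
let $D$ be the heavy component of $G\setminus N[F]$. Let $v_i\in L_j$. Then
\[
L_0\cup\dots\cup L_{j-1}\subseteq F\subseteq L_0\cup\dots\cup L_j,
\qquad\text{and so}\qquad
N(D)\subseteq N(F)\subseteq L_j\cup L_{j+1}.
\]
For $h\in\{j-1,j\}$, let $Y_h=N(D)\cap L_{h+1}$, and let $Z_h$ be the set of
vertices in $F\cap L_h$ with a neighbor in $Y_h$. Then $Z_h$ dominates $Y_h$.
For $h=j-1$ this holds because $L_{j-1}\subseteq F$ and $v_1\notin N(D)$. For
$h=j$ it holds because each vertex of $Y_j$ has a neighbor in $F$, which must
lie in $L_j$. Thus $Z_{j-1}\cup Z_j$ dominates $N(D)$.

\sta{\label{cl:layer}For $h\in\{j-1,j\}$ we have $|Z_h|<r$.}

If $h\le0$, then $|Z_h|\le1$. For $h\ge1$, put
\[
H_1=L_0\cup\dots\cup L_{h-1},\qquad H_2=D\cup Y_h,
\]
and consider the subgraph induced by $H_1\cup Z_h\cup H_2$. In this subgraph
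$H_1$ is a ball: it is $\{v_1\}$ if $h=1$, and $N[L_0\cup\dots\cup L_{h-2}]$
otherwise. So is $H_2$: it equals $N[D]$, because $H_1\cup Z_h\subseteq F$ is
anticomplete to $D$. The set $H_1$ is also anticomplete to
$Y_h\subseteq L_{h+1}$, so the two balls are anticomplete. Since
$Z_h\subseteq N(H_1)\cap N(H_2)$, Theorem~\ref{thm:common} proves
\eqref{cl:layer}.
\medskip

Let $Z=Z_{j-1}\cup Z_j\cup\{v_{i+1}\}$, and suppose that $G\setminus N[Z]$ has a
heavy component $C$. Then $C$ meets $D$ and avoids $N(D)$, so $C\subseteq D$. It
follows that $C$ avoids both $N[F]$ and $N[v_{i+1}]$, contrary to the choice
of~$i$.
\end{proof}

\section{Combining the two separators}\label{sec:together}

\begin{theorem}\label{thm:balanced}
Let $G\in\D_t$ have $n\ge2$ vertices. For every weight function on $G$ there is
a balanced separator of size at most $7r^2\lceil\log n\rceil$.
\end{theorem}

\begin{proof}
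Call a vertex $v$ \emph{detachable} if there is a set
$X_v\subseteq V(G)\setminus\{v\}$ with $|X_v|\le3r\lceil\log n\rceil$ such that
the component of $G\setminus X_v$ containing $v$ is not heavy. Let $K$ be the
set of vertices that are not detachable.

\sta{\label{cl:clique}$K$ is a clique.}

By Theorem~\ref{thm:pairs}, any two non-adjacent vertices are separated by a set
of size at most $3r\lceil\log n\rceil$. They lie in different components after
this set is deleted, and at most one component is heavy. So one of the two
vertices is detachable. This proves \eqref{cl:clique}.
\medskip

Theorem~\ref{thm:dominated}, applied to $G\setminus K$, gives a set $Z$ of at
most $2r+1$ detachable vertices such that $K\cup N[Z]$ is a balanced separator
of $G$. Put
\[
X=K\cup\bigcup_{z\in Z}X_z,
\]
and suppose that $G\setminus X$ has a heavy component $C$. For each $z\in Z$,
the set $C$ lies in a heavy component of $G\setminus X_z$ while $z$ lies in
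another component, so $C\cap N[z]=\emptyset$. Thus $C$ avoids $K\cup N[Z]$, a
contradiction. Hence $X$ is a balanced separator. Since $|K|<t\le r$ and
$r\ge17$,
\[
|X|\le r+(2r+1)\cdot3r\lceil\log n\rceil\le7r^2\lceil\log n\rceil.\qedhere
\]
\end{proof}

It remains to pass from balanced separators to treewidth. This is a standard
argument of Robertson and Seymour (see \cite{HW}), which we include.

\begin{lemma}\label{lem:tw}
Let $k\ge1$ be an integer. If $G$ has a balanced separator of size at most $k$
for every weight function, then $\tw(G)\le3k$.
\end{lemma}

\begin{proof}
We show by induction on $|J|$ that for all $W\subseteq J\subseteq V(G)$ with
$|W|\le2k+1$, the graph $J$ has a tree decomposition of width at most $3k$ with
a bag containing $W$. If $|J|\le3k+1$, one bag suffices. Otherwise enlarge $W$
inside $J$ so that $|W|=2k+1$. The uniform weight function on $W$ gives a set
$X\subseteq J$ with $|X|\le k$ such that $|C\cap W|\le k$ for every component
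$C$ of $J\setminus X$. The set $W_C=(C\cap W)\cup X$ has at most $2k$ vertices,
so $C\cup X$ misses a vertex of $W$. By induction, $C\cup X$ has a tree
decomposition of width at most $3k$ with a bag containing $W_C$. Join these
bags, one for each $C$, to a new bag $W\cup X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ is trivial. For $n\ge2$, Theorem~\ref{thm:balanced} and
Lemma~\ref{lem:tw} give
$\tw(G)\le21r^2\lceil\log n\rceil\le42r^2\log n$.
\end{proof}

\section{Consequences for the tree independence number}\label{sec:alpha}

Write $\alpha(X)$ for the largest size of a stable subset of $X$. The \emph{tree
independence number} of $G$ is the least $d$ such that $G$ has a tree
decomposition in which every bag $B$ has $\alpha(B)\le d$. We use the following
known analogue of Lemma~\ref{lem:tw} (see \cite{CCLMS}): if $d$ is a positive
integer and every weight function on $G$ admits a balanced separator $X$ with
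$\alpha(X)\le d$, then the tree independence number of $G$ is at most $5d$. The
next result is proved in \cite{CCELM} with pinched prisms also excluded.

\begin{theorem}\label{thm:alpha}
There is a constant $c$ such that every (theta, pyramid, prism)-free graph with
$n\ge2$ vertices has tree independence number at most $c\log n$.
\end{theorem}

\begin{proof}
We repeat the argument using the first assertion of Theorem~\ref{thm:common}.
The separator built in Theorem~\ref{thm:pairs} is a union of at most $3k$ sets,
each with $\alpha\le16$. So any two non-adjacent vertices are separated by a set
with $\alpha\le48\lceil\log n\rceil$.

In the proof of Theorem~\ref{thm:dominated} we have $\alpha(Z_h)\le16$. Replace
$Z_h$ by a minimal subset that dominates $Y_h$, and suppose that it contains a
triangle $x_1x_2x_3$. By minimality, each $x_m$ has a neighbor $y_m\in Y_h$ with
no other neighbor in $Z_h$. Then $y_m$ is the only neighbor of $x_m$ in the
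connected set $A=D\cup\{y_1,y_2,y_3\}$. Delete the three edges of the triangle,
apply Lemma~\ref{lem:tripod}, and restore the edges. No vertex of $A$ is
adjacent to two of $x_1,x_2,x_3$, so we obtain a pyramid or a prism, a
contradiction. Hence $|Z_h|<R(3,17)\le153$, and $|Z|\le305$.

Finally, in the proof of Theorem~\ref{thm:balanced}, define detachable vertices
by the condition $\alpha(X_v)\le48\lceil\log n\rceil$. The set $K$ is again a
clique, so the balanced separator $X$ satisfies
$\alpha(X)\le1+305\cdot48\lceil\log n\rceil$. The result follows from the lemma
quoted above.
\end{proof}

\end{document}
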